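\documentclass[11pt]{amsart}

\title[Haken spheres in lens spaces]
{A short proof of the Cho--Koda theorem on Haken spheres in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30; 57K20.}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\begin{document}

\begin{abstract}
The Haken spheres of a genus-$2$ Heegaard splitting are the vertices of a simplicial complex.
Cho and Koda determined this complex for every lens space, using their structure theory of primitive disk complexes.
We prove their theorem directly.
The argument rests on one elementary lemma about waves, applied in both handlebodies, and on homology modulo $p$.
It needs neither primitive elements of free groups nor the contractibility of disk complexes.
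\end{abstract}

\maketitle

\section*{Introduction}

Let a closed orientable $3$-manifold be the union of two genus-$2$ handlebodies $V$ and $W$ with common boundary $\Sigma$.
A separating sphere which crosses $\Sigma$ in one essential circle is called a {\it Haken sphere}, and we call the circle its {\it Haken curve}.
Haken spheres with isotopic Haken curves are identified, and $S\cdot T$ stands for the geometric intersection number of the Haken curves of $S$ and $T$.
The {\it sphere complex} $\cS=\cS(V,W;\Sigma)$ has the Haken spheres as vertices.
Its simplices are the finite sets of vertices in which any two distinct members $S$, $T$ satisfy $S\cdot T=4$.

For the $3$-sphere, the connectivity of $\cS$ is due to Scharlemann \cite{Sch04}, and its structure was found by Akbas \cite{Akb08} and Cho \cite{Cho08}.
Non-prime manifolds were treated by Lei \cite{Lei05}, Lei--Zhang \cite{LZ04} and Cho--Koda \cite{CK15}, and $S^2\times S^1$ by Cho--Koda \cite{CK14}.
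In all these cases $\cS$ is contractible.
Lens spaces behave differently, as the following theorem shows.
The purpose of this paper is to give a short proof of it.

\begin{theorem}[Cho--Koda \cite{CK18}]
\label{thm:main}
Let $\cS$ be the sphere complex of the genus-$2$ Heegaard splitting of $L=L(p,q)$, where $1\le q\le p/2$.
\begin{enumerate}
\item There is no $3$-cycle in $\cS$, so $\cS$ is a graph. All its vertices have infinite valency.
\item The graph $\cS$ is connected exactly when $q=1$.
\item For $L(2,1)$, each edge lies on exactly one cycle, and this cycle has length $4$.
\item For $L(3,1)$, each edge lies on exactly one cycle, and this cycle has length $6$.
\item For $L(p,1)$ with $p\ge4$, the graph $\cS$ is a tree.
\item For $q\ne1$, the graph $\cS$ has infinitely many components, and each is a tree.
\end{enumerate}
\end{theorem}

The proof in \cite{CK18}, the only earlier one known to us, deduces the theorem from the work on primitive disks in \cite{Cho13} and \cite{CK16}.
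That work uses Gordon's algebraic criterion for primitivity \cite{Gor87}, the Osborne--Zieschang description of the primitive elements of the free group of rank two \cite{OZ81}, an analysis of the words arising from $p$ successive disk surgeries, and a contractibility criterion for complexes of disks \cite{Cho08}.
We use none of these, and we quote no result on primitive disks.

Our idea is to fix one Haken curve $\tau$ and measure the disks of both handlebodies by their intersection with it.
A non-separating disk which meets $\tau$ is disjoint from exactly two lower ones, its {\it parents}.
If $p\ne3$, homology modulo $p$ shows that at most one parent of a primitive disk shares a dual disk with it (Lemma \ref{lem:label}).
If $q=1$, at least one does, because $\tau$ has waves in $W$ as well as in $V$ (Lemma \ref{lem:descent}).
The first fact controls the cycles of $\cS$, and the second gives connectivity.

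Several ingredients are borrowed, although we prove them here.
From \cite{CK18} we take the description of $\cS$ by dual pairs (Lemmas \ref{lem:edges} and \ref{lem:fiber}) and the device of forgetting one disk of each pair.
Lemma \ref{lem:parents} is a form of the uniqueness of waves in genus two, found in Masur \cite[Section 4]{Mas86} and Hamenst\"adt--Hensel \cite[Section 4]{HH18}; for the pairing of waves by the hyperelliptic involution, see Berge \cite{Ber20}.
Lemma \ref{lem:semiprimitive} is familiar from \cite{Cho08} and \cite{CK16}, and Lemmas \ref{lem:descent} and \ref{lem:common} are versions of results in \cite[Section 3]{Cho13} and \cite{CK16}.
Outermost disks on both sides of a Haken curve were already used in \cite{Sch04}.
What we add is the short proof of Lemma \ref{lem:descent}, and the use of heights and homology in place of the classification of primitive pairs and triples.

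Besides textbook facts about curves on surfaces \cite{FM12}, we use three classical results.
\begin{itemize}
\item[(A)] A closed orientable hyperbolic surface of genus $2$ has an isometric involution $\iota$ which preserves every simple closed geodesic and exchanges the two sides of every non-separating one (Haas--Susskind \cite{HS89}).
\item[(B)] The genus-$2$ Heegaard surface of a lens space is unique up to isotopy (Bonahon--Otal \cite{BO83}).
\item[(C)] $L(p,r)$ is homeomorphic to $L(p,1)$ only if $r\equiv\pm1\pmod p$ (see \cite{Bro60}).
\end{itemize}

From now on $(V,W;\Sigma)$ is the splitting in Theorem \ref{thm:main}, and $\Sigma$ carries a fixed hyperbolic metric.
Disks in $V$ and $W$ are essential and are taken up to isotopy.
The boundaries of disks $D,E',\dots$ are written $d,e',\dots$.
These boundaries and the Haken curves are represented by geodesics unless we construct other representatives, so they form no bigons.
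Disks called {\it disjoint} are understood to be distinct, and cycles in a graph are embedded circles.
All our lemmas remain valid when $V$ and $W$ are exchanged.

\section{The waves and the parents of a disk}
\label{sec:waves}

Let $H$ be $V$ or $W$, and let $\tau$ be a geodesic bounding a disk in $H$.
The {\it height} of a non-separating disk $D$ in $H$ is the geometric intersection number $h(D)=i(d,\tau)$.
A {\it wave} of $\tau$ at $d$ is an arc of $\tau$ which meets $d$ exactly in its two ends, both times from the same side.

\begin{lemma}
\label{lem:parents}
Let $D$ be a non-separating disk in $H$ with $h(D)>0$.
Then there is a wave at $d$, and there are two disjoint non-separating disks $E_1$, $E_2$ in $H$, called the {\rm parents} of $D$, with the following properties.
\begin{enumerate}
\item For every wave $\omega$ at $d$, the simple closed geodesics missing $d\cup\omega$ are precisely $e_1$ and $e_2$. They are isotopic to the two curves formed by $\omega$ and an arc of $d$.
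\item Each arc of $\tau\setminus d$ meets $e_i$ at most once, and $h(E_i)\le h(D)-2$.
\end{enumerate}
Moreover, of any two disjoint non-separating disks in $H$ which are not both of height $0$, one is a parent of the other.
\end{lemma}

\begin{proof}
The disk $D$ cuts an outermost subdisk from the disk bounded by $\tau$, and this gives a wave at $d$.

Now let $\omega$ be any wave at $d$.
Cut $\Sigma$ along $d$ to get a two-holed torus with boundary $d_+\cup d_-$, where $\omega$ ends on $d_+$.
By (A), $\iota\omega$ is a wave ending on $d_-$, and it misses $\omega$ in the cut surface.
If $\omega$ separated the two-holed torus, it would cut off an annulus containing $d_-$, in which $\iota\omega$ would form a bigon with $d_-$.
So cutting along $\omega$ leaves a pair of pants, and $\iota\omega$ cuts this into two annuli $A_1$ and $A_2$.
Each $A_i$ has one boundary circle in $d_+\cup\omega$ and one in $d_-\cup\iota\omega$.
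It has geodesic sides and convex corners, so it has a geodesic core $e_i$ in its interior.
This core is non-separating because $\omega$ is.
A simple closed geodesic missing $d\cup\omega$ also misses $\iota\omega$ by (A), so it is $e_1$ or $e_2$.

An arc of $\tau$ leaving $e_i$ cannot cross $\omega$ or $\iota\omega$, and it cannot return to $e_i$ inside $A_i$.
Hence an arc of $\tau\setminus d$ which meets $e_i$ does so once, and runs from $d_+$ to $d_-$.
In particular $e_1$ and $e_2$ miss every wave at $d$, so the pair $\{e_1,e_2\}$ does not depend on $\omega$.
Choosing the wave of an outermost subdisk, we see that both curves bound disks in $H$.
At least two of the $h(D)$ arcs of $\tau\setminus d$ are waves, which gives the inequality in (2).

For the last assertion, take an outermost subdisk cut off by the union of the two disks.
It gives a wave at one of their boundaries which misses the other, and (1) applies.
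\end{proof}

\section{The dual pairs}
\label{sec:pairs}

Disks $D\subset V$ and $D'\subset W$ with $i(d,d')=1$ form a {\it dual pair} $(D,D')$.
Each of them is then called {\it primitive}, and a {\it dual disk} of the other.
Two primitive disks in $V$ are {\it neighbors} if they are disjoint and have a common dual disk.

A Haken sphere with Haken curve $\sigma$ expresses our splitting as a connected sum of two genus-$1$ splittings.
As $\pi_1(L)$ is finite, one is a splitting of $S^3$ and the other of $L$.
Let $D\subset V$, $D'\subset W$ be the meridian disks of the first, and $C\subset V$, $C'\subset W$ those of the second.
These four are the only non-separating disks whose boundaries miss $\sigma$.
The pair $(D,D')$ is dual, and $\sigma$ is isotopic to $\partial\Nbd(d\cup d')$.
Conversely, for any dual pair this curve bounds a disk in each handlebody.
We may therefore identify Haken spheres with dual pairs.

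The curve $c$ misses $d'$ and crosses $c'$ exactly $p$ times, all in one direction, so $[c]\in pH_1(W)$.
On the other hand, the boundary of a primitive disk in $V$ has order $p$ in $H_1(W;\mathbb Z/p)$, since it meets a disk in $W$ once.
So $C$ is not primitive, and by symmetry neither is $C'$. Thus
\begin{equation}
\label{eq:unique}
\text{$D$ and $D'$ are the only primitive disks whose boundaries miss $\sigma$.}
\tag{$*$}
\end{equation}

\begin{lemma}
\label{lem:edges}
Haken spheres $S=(D,D')$ and $T=(E,E')$ satisfy $S\cdot T=4$ if and only if either $D=E$ and $D'$, $E'$ are disjoint, or $D'=E'$ and $D$, $E$ are disjoint.
\end{lemma}

\begin{proof}
We may assume that the Haken curves $\sigma$ of $S$ and $\tau$ of $T$ are distinct, and then they intersect.
Being separating, $\tau$ meets every closed curve an even number of times.
So it has at least two arcs in each one-holed torus bounded by $\sigma$, and if there are only two, they are parallel.
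In particular $S\cdot T\ge4$.
If $D=E$ and $D'$, $E'$ are disjoint, then $d\cup e'$ meets $\partial\Nbd(d\cup d')$ twice, so $S\cdot T=4$.
The other case is symmetric.

Conversely, let $S\cdot T=4$.
An outermost subdisk of $T\cap V$ cut off by $S\cap V$ is a meridian disk of one of the two solid tori into which $S$ cuts $V$.
Since the arcs of $\tau$ on that side of $\sigma$ are parallel, $\tau$ misses $d$ or $c$.
Likewise it misses $d'$ or $c'$.
No essential arc in a one-holed torus misses two different slopes, so $\tau$ does not miss both $c$ and $c'$.
By symmetry we may assume that it misses $d$, and then $D=E$ by \eqref{eq:unique}.
Each of the two arcs of $\tau$ on the side of $d$ crosses $d'$ once, so $D'$ has height $2$ with respect to $\tau$.
Its parents are therefore the two non-separating disks in $W$ of height $0$, and one of these is $E'$.
\end{proof}

For a primitive disk $D$ in $V$, let $\cS_D$ be the full subcomplex of $\cS$ on the dual pairs containing $D$.

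\begin{lemma}
\label{lem:fiber}
The complex $\cS_D$ is a tree.
\end{lemma}

\begin{proof}
Measure heights in $W$ with the Haken curve $\tau$ of a vertex $(D,D_0')$.
Any other dual disk $D'$ of $D$ has positive height by \eqref{eq:unique}.
A wave at $d'$ misses $d$, since $\tau$ does.
By Lemma \ref{lem:parents} (1), one parent of $D'$ meets $d$ once and the other misses it, so exactly one parent is dual to $D$.
By Lemmas \ref{lem:parents} and \ref{lem:edges}, adjacent vertices of $\cS_D$ have different heights, and every vertex but $(D,D_0')$ is adjacent to exactly one lower vertex.
Hence $\cS_D$ is a tree.
\end{proof}

\begin{lemma}
\label{lem:semiprimitive}
Let $(D,D')$ be a dual pair, and let $C'$ be as above.
\begin{enumerate}
\item If $\tau$ bounds a disk in $W$, then every wave of $\tau$ at $c'$ meets $d$.
\item $C'$ is the only non-separating disk in $W$ whose boundary misses $d$. Thus $C'$ depends only on $D$, and it is disjoint from every dual disk of $D$.
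\end{enumerate}
\end{lemma}

\begin{proof}
The curve $d$ meets $d'$ once, so it bounds no disk in $W$.
If it missed a wave at $c'$, it would bound a parent of $C'$. This proves (1).
Suppose that $C''$ is another non-separating disk in $W$ whose boundary misses $d$.
By (1), $c''$ has no wave at $c'$, so $C''$ and $C'$ are disjoint.
They cut $W$ into a ball, in which $d$ bounds a disk, a contradiction.
\end{proof}

The {\it label} of a primitive disk $D$ in $V$ is the class $[d]\in H_1(W;\mathbb Z/p)$, taken up to sign.

\begin{lemma}
\label{lem:label}
Neighbors have the same label.
If two neighbors of a primitive disk are disjoint, then $p=3$.
\end{lemma}

\begin{proof}
Three disjoint non-separating geodesics in $\Sigma$ bound a pair of pants, so their homology classes sum to zero for suitable orientations.
Let $D$ and $E$ be neighbors with common dual disk $D'$.
By Lemma \ref{lem:semiprimitive} (2), with $V$ and $W$ exchanged, the disk $C$ of the pair $(D,D')$ is disjoint from both.
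So $[d]\pm[e]=\pm[c]=0$ in $H_1(W;\mathbb Z/p)$.

If $E$ and $F$ are disjoint neighbors of $D$, then $0=[d]\pm[e]\pm[f]=(1\pm1\pm1)[d]$ for some signs.
As $[d]$ has order $p\ge2$, we get $p=3$.
\end{proof}

\section{The marked torus of a primitive disk}
\label{sec:torus}

Fix a primitive disk $D$ in $V$, and let $C$ and $C'$ come from a dual pair containing it.
Cut $\Sigma$ along $d$ and collapse the two boundary circles to marked points $z_+$ and $z_-$.
The resulting torus $\Sigma_D$ may be regarded as the boundary of the solid torus obtained by cutting $V$ along $D$.
By a {\it meridian} of $\Sigma_D$ we mean a meridian of this solid torus, such as $c$.
Any meridian forms with $c'$ a genus-$1$ Heegaard diagram of $L$.
A {\it dual arc} is an arc joining $z_+$ to $z_-$ in the annulus $\Sigma_D\setminus c'$, up to isotopy of the annulus fixing $z_\pm$.

\begin{lemma}
\label{lem:torus}
\begin{enumerate}
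\item Taking boundaries gives a bijection from the dual disks of $D$ to the dual arcs. Distinct dual arcs with disjoint interiors correspond to disjoint disks.
\item A wave of a Haken curve at $d$ closes up to a meridian of $\Sigma_D$ which meets $c'$ exactly $p$ times. The boundary of any primitive disk in $V$ disjoint from $D$ is also such a meridian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cutting $W$ along $C'$ gives a solid torus $U$ with longitude $d$.
By Lemma \ref{lem:semiprimitive}, every dual disk of $D$ is a meridian disk of $U$.
A dual arc can be closed up across a thin annulus around $d$ to a curve in $\Sigma$ meeting $d$ once, uniquely up to Dehn twists along $d$.
Exactly one of these curves is a meridian of $U$, which gives the bijection.
Given two arcs with disjoint interiors, close up the first to a meridian of $U$, and then close up the second so as to miss the first.
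The two curves are parallel in $\partial U$, so the second is a meridian of $U$ too.

(2) By Lemma \ref{lem:parents} (1), the wave closes up to a meridian, so its algebraic intersection number with $c'$ is $\pm p$.
Two successive crossings with $c'$ in opposite directions would bound a wave at $c'$ missing $d$, which Lemma \ref{lem:semiprimitive} (1) forbids.
So there are exactly $p$ crossings.
If $E$ is primitive and disjoint from $D$, use the Haken curve of a dual pair containing $E$.
Then $h(E)=0<h(D)$, so $E$ is a parent of $D$, and $e$ is isotopic to the union of a wave and an arc of $d$.
\end{proof}

Let $m$ be one of the meridians in Lemma \ref{lem:torus} (2).
Its $p$ arcs cut the annulus $\Sigma_D\setminus c'$ into $p$ rectangles.
Draw a core $\ell$ of the annulus which passes through $z_+$ and $z_-$ and crosses each of these arcs once (see Figure \ref{fig:annulus}).
The marked points divide $\ell$ into dual arcs $\ell_1$ and $\ell_2$, which are distinct because $\ell$ is essential.
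They correspond to disjoint dual disks $D_1'$ and $D_2'$ of $D$.
We use this notation in the next two proofs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9, every node/.style={font=\small}]
\begin{scope}
\draw (0,1)--(5,1) (0,-1)--(5,-1) (0,0)--(5,0);
\draw[dotted] (0,-1)--(0,1) (5,-1)--(5,1);
\foreach \x in {0.5,1.5,2.5,3.5,4.5} \draw[very thick] (\x,-1)--(\x,1);
\foreach \k in {1,2,3,4} \node[above] at (\k+0.5,1) {$\alpha_{\k}$};
\fill (0.5,0) circle (2.5pt) node[below right] {$z_+$};
\fill (3,0) circle (2.5pt) node[below] {$z_-$};
\node[above] at (2,0) {$\ell_1$};
\node[above] at (4,0) {$\ell_2$};
\node[left] at (0,1) {$c'$};
\node[left] at (0,-1) {$c'$};
\node at (2.5,-1.5) {(a)};
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw (0,1)--(6,1) (0,-1)--(6,-1) (0,0)--(6,0);
\draw[dotted] (0,-1)--(0,1) (6,-1)--(6,1);
\foreach \x in {1,3,5} \draw[very thick] (\x,-1)--(\x,1) node[above] {$e$};
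\foreach \x in {2.4,3.6,5.6} \draw[thick,dashed] (\x,-1)--(\x,1) node[above] {$f$};
\fill (1.8,0) circle (2.5pt) node[below] {$z_+$};
\fill (4.2,0) circle (2.5pt) node[below] {$z_-$};
\node[above] at (2.7,0) {$\ell_1$};
\node[above] at (0.5,0) {$\ell_2$};
\node at (3,-1.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The annulus $\Sigma_D\setminus c'$, with the dotted sides identified. (a) A wave, for $p=5$. (b) The curves $e$ and $f$, for $p=3$.}
\label{fig:annulus}
\end{figure}

\begin{lemma}
\label{lem:descent}
Let $q=1$, and measure heights with a Haken curve $\tau$.
If $h(D)>0$, then some parent of $D$ is a neighbor of $D$.
\end{lemma}

\begin{proof}
Let $m$ be the meridian given by a wave $\omega$ at $d$, passing through $z_+$, say.
Let $\alpha_1,\dots,\alpha_{p-1}$ be the arcs of $m$ cut off by $c'$ which miss $z_+$, in their order along $\omega$.
Each crosses just one of $\ell_1$ and $\ell_2$; let $n_i$ of them cross $\ell_i$.
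The boundaries of the parents of $D$ are obtained by pushing $m$ off $z_+$ to either side, so they cross $\ell_i$ in $n_i$ and $n_i+1$ points.
If some $n_i\le1$, one of the parents is thus dual to $D_i'$, and we are done.

Suppose that $n_1,n_2\ge2$.
Number the points of $m\cap\ell$ by $\mathbb Z/p$ along $\ell$.
Then $m$ visits them in steps of some constant size $r$, and $(m,\ell)$ is a diagram of $L(p,r)$.
As $\ell$ is parallel to $c'$, it is also a diagram of $L(p,1)$, so $r\equiv\pm1$ by (C).
Hence, after reversing $\omega$ if necessary, $\alpha_1$ and $\alpha_2$ cross $\ell_1$, while $\alpha_{p-2}$ and $\alpha_{p-1}$ cross $\ell_2$.

These crossing numbers persist when $\ell_i$ is replaced by the geodesic $d_i'$.
Indeed, in $\Sigma$ cut along $d\cup c'$, the geodesic arcs $\alpha_k$ and $d_i'$ end on different boundary circles.
So $|\alpha_k\cap d_i'|$ is at most $|\alpha_k\cap\ell_i|$ and has the same parity.

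Now use that $\tau$ bounds a disk in $W$.
Its subarc $\alpha_1\cup\alpha_2$ misses $d_2'$ and meets $d_1'$ twice, so $D_1'$ is not a parent of $D_2'$ by Lemma \ref{lem:parents} (2).
The subarc $\alpha_{p-2}\cup\alpha_{p-1}$ shows in the same way that $D_2'$ is not a parent of $D_1'$.
This contradicts the last assertion of Lemma \ref{lem:parents}.
\end{proof}

\begin{lemma}
\label{lem:common}
Let $E$ be a neighbor of $D$.
\begin{enumerate}
\item If $p\ge3$, then $D$ and $E$ have exactly one common dual disk. If $p=2$, they have exactly two, and these are disjoint.
\item If $p=3$, then exactly one neighbor $F$ of $D$ is disjoint from $E$. It is also a neighbor of $E$, and the common dual disks of $\{D,E\}$, $\{D,F\}$ and $\{E,F\}$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $m=e$.
The common dual disks correspond to the dual arcs crossing $e$ once.
So $z_+$ and $z_-$ lie in adjacent rectangles, and there is one such arc for each side which these rectangles share.
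They share one side if $p\ge3$.
If $p=2$ they share two, and the arcs are $\ell_1$ and $\ell_2$.

(2) Let $\ell_1$ be the arc which crosses $e$ once.
Suppose that $F$ is a neighbor of $D$ disjoint from $E$.
By Lemma \ref{lem:torus} (2), $f$ is a core of the annulus $\Sigma_D\setminus e$ running once through each of the three rectangles.
Such a curve is determined by the sides on which it passes $z_+$ and $z_-$.
Two of the four choices give curves isotopic to $e$ in $\Sigma$.
A third misses $\ell_1$, so it bounds the disk $C$ of the pair $(D,D_1')$, which is not primitive.
This proves uniqueness.

Let $f$ be the fourth curve, shown in Figure \ref{fig:annulus} (b).
It is a meridian, so it bounds a disk $F$ in $V$ disjoint from $D$ and $E$.
The arc $\ell_1$ crosses $f,e,f$ in turn, and $\ell_2$ crosses $e,f,e$.
In particular $F$ is a neighbor of $D$, with common dual disk $D_2'$.

Each of the two annuli of $\Sigma_D\setminus(e\cup f)$ contains one marked point, one spanning subarc of $\ell_1$, and one of $\ell_2$.
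These subarcs cut off a rectangle without marked point, whose interior misses $\ell$ and whose sides lie on $\ell_1,e,\ell_2,f$.
Widen one such rectangle slightly across $e$ and $f$, and use it as a band to join $D_1'$ to $D_2'$.
The band sum $D_3'$ is disjoint from $D_1'$ and $D_2'$.
Its boundary meets each of $e$ and $f$ in $3-2=1$ point, so it is a common dual disk of $E$ and $F$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

By Lemma \ref{lem:edges}, an edge of $\cS$ changes either the disk in $V$ or the disk in $W$.
We call it a {\it $V$-edge} or a {\it $W$-edge} accordingly.
Let $\cG$ be the graph obtained from the $1$-skeleton of $\cS$ by collapsing each tree $\cS_D$ to a point.
The collapse is a homotopy equivalence.
The vertices of $\cG$ are the primitive disks in $V$, and two neighbors are joined by one edge for each common dual disk.
So $\cG$ has no loops, and by Lemma \ref{lem:common} it has multiple edges only when $p=2$.

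Choose any vertex $S_0=(D_0,D_0')$ of $\cS$, and measure heights with its Haken curve $\tau$.
By \eqref{eq:unique}, $D_0$ is the only vertex of $\cG$ of height $0$, so every edge of $\cG$ joins a disk to one of its parents.
Since the two parents of a disk are disjoint, Lemmas \ref{lem:label} and \ref{lem:common} (2) give the following.
\begin{itemize}
\item[($\dagger$)] {\it If a vertex of $\cG$ has two lower neighbors, then $p=3$, and they are neighbors of each other.}
\end{itemize}
This applies to a highest vertex of any cycle of length at least $3$ in $\cG$.

The Dehn twist $t$ along $\tau$ extends over $V$ and $W$.
So it acts on $\cS$ and $\cG$, fixing $S_0$ and preserving heights.
If a curve $\gamma$ has $i(\gamma,\tau)>0$, then the curves $t^n\gamma$ $(n\in\mathbb Z)$ are all distinct, because $i(t^n\gamma,\gamma)=|n|\,i(\gamma,\tau)^2$ \cite[Proposition 3.2]{FM12}.

\bigskip

\noindent (1) {\it There is no $3$-cycle, and all valencies are infinite.}

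\medskip

Two edges of a $3$-cycle would be of the same type, say $W$-edges.
Then all three vertices would lie in one $\cS_D$, contrary to Lemma \ref{lem:fiber}.

Let $C'$ be the non-separating disk in $W$ missing $d_0$.
A band sum of $D_0'$ and $C'$ along an arc missing $d_0$ is a dual disk of $D_0$ disjoint from $D_0'$.
So some vertex $T$ is adjacent to $S_0$, and then so are the infinitely many vertices $t^nT$.
As $S_0$ was arbitrary, all valencies are infinite.

\bigskip

\noindent (2) {\it The graph $\cS$ is connected exactly when $q=1$.}

\medskip

If $q=1$, Lemma \ref{lem:descent} and induction on the height join every vertex of $\cG$ to $D_0$.
Hence $\cG$ and $\cS$ are connected.

Let $2\le q\le p/2$, so that $q\not\equiv\pm1\pmod p$.
Write $L=U_0\cup(X\times[0,1])\cup U_1$, where $X$ is a torus, $U_i$ is a solid torus with meridian $m_i\times\{i\}$, and $[m_1]=q[m_0]$ in $H_1(X;\mathbb Z/p)$.
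Let $X_0$ be $X$ minus an open disk away from $m_0\cup m_1$.
Then $X_0\times[0,1]$ is a genus-$2$ handlebody, and its exterior consists of $U_0$ and $U_1$ joined by a $1$-handle.
By (B), we may take these to be $W$ and $V$ respectively.
The meridian disk of $U_i$ is primitive: it is dual to $\beta_i\times[0,1]$, where $\beta_i$ is a proper arc in $X_0$ crossing $m_i$ once.
The labels of these two primitive disks are $\pm[m_0]$ and $\pm q[m_0]$, which differ.
By Lemma \ref{lem:label}, $\cG$ is disconnected, and so is $\cS$.

\bigskip

\noindent (3) and (4) {\it If $p=2$ or $3$, each edge of $\cS$ lies on exactly one cycle, of length $2p$.}

\medskip

We first check that each edge of $\cG$ lies on exactly one cycle, of length $p$.
For $p=2$ this follows from ($\dagger$) and Lemma \ref{lem:common} (1).
For $p=3$, each edge lies on exactly one triangle by Lemma \ref{lem:common} (2).
By ($\dagger$), a longer cycle has a chord cutting off one vertex.
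Shortening it repeatedly, we would reach a $4$-cycle with a chord, and that chord would lie on two triangles.
So there is no longer cycle.

Call a cycle in $\cS$ {\it alternating} if it has length $2p$ and its edges are $V$-edges and $W$-edges in turn.
In the notation of the proof of Lemma \ref{lem:common}, each cycle in $\cG$ is the image of an alternating cycle
\begin{align*}
&(D,D_1'),\ (E,D_1'),\ (E,D_2'),\ (D,D_2') &&\text{if } p=2,\\
&(D,D_1'),\ (E,D_1'),\ (E,D_3'),\ (F,D_3'),\ (F,D_2'),\ (D,D_2') &&\text{if } p=3.
\end{align*}
Hence the alternating cycles generate $H_1(\cS;\mathbb Z/2)\cong H_1(\cG;\mathbb Z/2)$.

Conversely, an alternating cycle maps to a closed path of $p\le3$ distinct edges in $\cG$, which is a cycle.
It is determined by this image, since each $\cS_D$ is a tree.
So each $V$-edge lies on exactly one alternating cycle.
Exchanging $V$ and $W$, we get the same for each $W$-edge.
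Any cycle in $\cS$ is therefore a sum modulo $2$ of alternating cycles with no edges in common.
It contains one of them, and so equals it.

\bigskip

\noindent (5) and (6) {\it If $p\ge4$, then $\cS$ is a forest, with one component if $q=1$ and infinitely many otherwise.}

\medskip

This covers (6), because $q\ne1$ forces $p\ge5$.
The graph $\cG$ has no multiple edges, and by ($\dagger$) it has no cycles.
So $\cG$ and $\cS$ are forests, and by (2) they are trees if $q=1$.

Let $q\ne1$.
By (2), some component $K$ of $\cG$ does not contain $D_0$.
It has a unique lowest vertex $E$: an embedded path between two lowest vertices would have a highest vertex in its interior, contrary to ($\dagger$).
Then $t^nE$ is the unique lowest vertex of the component $t^nK$.
Since $h(E)>0$, the disks $t^nE$ are all distinct, and hence so are the components $t^nK$.
Thus $\cG$ and $\cS$ have infinitely many components.
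\qed

\end{document}
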